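\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,dsfont}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\renewcommand{\theenumi}{\alph{enumi}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cu}{\mathrm{C}_0^{\mathrm{u}}(\G)}
\newcommand{\Cz}{\mathrm{C}_0(\G)}
\newcommand{\Cp}{\mathrm{C}_0(\hat{\G}')}
\newcommand{\Ww}{\mathds{W}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\e}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fM}{\mathfrak{M}}
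\newcommand{\fV}{\mathfrak{V}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A Hunt theorem for quantum groups]{A Hunt theorem for convolution
semigroups on locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study convolution semigroups on a locally compact quantum group $\G$ with
no symmetry assumption. The correspondence of Skalski and Viselter between
symmetric semigroups and invariant Dirichlet forms is extended to all
semigroups. For regular $\G$ we construct a canonical dense $*$-subalgebra on
which every generating functional is defined, and prove that convolution
semigroups correspond bijectively to the functionals on it that satisfy the
positive maximum principle. The main tool is a quantum version of Gleason's
lemma, which yields a common core for all generators on $L^2(\G)$. Such a core
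does not exist for every locally compact quantum group.
\end{abstract}

\maketitle

\section*{Introduction}

The law of a L\'evy process on a Lie group is determined by the derivative of
its distributions at time zero, tested against smooth functions of compact
support. By Hunt's theorem \cite{Hunt}, the functionals arising in this way are,
up to normalisation, those satisfying the positive maximum principle. The same
holds on any locally compact group if one uses Bruhat's test functions
\cite{Heyer}, whose existence rests on the solution of Hilbert's fifth problem.

For a compact quantum group the canonical Hopf $*$-algebra serves as the space
of test functions. The analogue of Hunt's theorem is then due to Sch\"urmann
\cite{Sch}, and the associated Dirichlet forms were studied by Cipriani, Franz
and Kula \cite{CFK}. For a locally compact quantum group $\G$ in the sense of
Kustermans and Vaes \cite{KV}, Lindsay and Skalski \cite{LS} showed that each
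convolution semigroup has a densely defined generating functional which
determines it. Skalski and Viselter \cite[Theorem 3.4]{SV1} then identified the
\emph{symmetric} semigroups with the translation invariant completely Dirichlet
forms. In \cite{SV2} they found a dense $*$-subalgebra in the domain of each
symmetric generating functional, and proved a reconstruction theorem under
additional technical conditions. Their subalgebra depends on the semigroup, and
they single out the construction of a dense domain common to all generating
functionals as a key open problem.

Throughout, a \emph{convolution semigroup} is a $w^*$-continuous convolution
semigroup of contractive positive functionals on $\Cu$. Each one is a semigroup
of states multiplied by $e^{-ct}$, $c\ge0$. Our first result removes the
symmetry assumption from the main theorem of \cite{SV1}.

\begin{thm}\label{A}
For every locally compact quantum group $\G$ there are natural bijections
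between:
\begin{enumerate}
\item convolution semigroups on $\G$;
\item $C_0$-semigroups of completely Markov operators on $L^2(\G)$ lying in
$L^\infty(\hat\G)$;
\item completely Dirichlet operators on $L^2(\G)$ affiliated with
$L^\infty(\hat\G)$.
\end{enumerate}
\end{thm}

Like the theorem it extends, this describes a semigroup by a closed operator
whose domain varies. The central result of the paper replaces that operator by
a functional on a fixed algebra. It applies to all quantum groups that are
regular in the sense of Baaj and Skandalis \cite{BS}. These include all Kac
algebras (hence locally compact groups and their duals) and all compact or
discrete quantum groups.

\begin{thm}\label{B}
Let $\G$ be regular. There are a canonical dense $*$-subalgebra
$\cD\subseteq\Cu$ and a canonical dense subspace $\cE\subseteq L^2(\G)$ with the
following properties.
\begin{enumerate}
\item The generating functional of every convolution semigroup is defined on
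$\cD$, and $\cE$ is a core for its generator on $L^2(\G)$.
\item Restriction to $\cD$ is a bijection from generating functionals onto the
hermitian linear functionals $\gamma$ on $\cD$ satisfying the \emph{positive
maximum principle}: $\gamma(x)\le0$ whenever $x=x^*\in\cD$, $\epsilon(x)\ge0$ and
$x\le\epsilon(x)1$.
\end{enumerate}
\end{thm}

No symmetry, continuity or closability is required of $\gamma$. This solves the
problem of \cite{SV2} in the regular case. It also shows that any two generating
functionals can be added (Corollary \ref{sum}); compare \cite{Vi}, where
semigroups are combined through bounded perturbations.

One would like to drop regularity from Theorem \ref{B}. As stated, this is
impossible.

\begin{thm}\label{C}
Let $\G$ be second countable and co-amenable. If a non-zero vector of $L^2(\G)$
lies in the domain of the generator of every convolution semigroup, then $\G$ is
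semi-regular. In particular, no such vector exists for the adelic quantum group
of Baaj, Skandalis and Vaes \cite{BSV}.
\end{thm}

On the other hand, the semigroups invariant under the scaling group have a
common dense domain for every $\G$ (Proposition \ref{tau}). We leave two cases
open: quantum groups that are semi-regular but not regular, and the existence of
a common domain for all the \emph{functionals} when $\G$ is not regular. The
latter is not excluded by Theorem \ref{C}.

The proof of Theorem \ref{A} adapts arguments from \cite{SV1} and rests on Daws's
description of completely positive multipliers \cite{Daws}. The idea behind
Theorem \ref{B}, that a Lipschitz estimate improves itself under convolution,
comes from Gleason's lemma \cite{Gl,Tao}. Since there are no points and no escape
norms, we implement it by a fixed point argument for compact operators. The
algebraic identities we use are the familiar ones for Lindblad generators
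\cite{Li}, and the proof of the core property is in the spirit of the
conservativity criteria of \cite{CF}.

The paper is organised as follows. Section \ref{S1} collects preliminaries and
Section \ref{S2} proves Theorem \ref{A}. Section \ref{S3} contains the quantum
Gleason lemma, from which Theorem \ref{B} is derived in Section \ref{S4}.
Section \ref{S5} discusses quantum groups that are not regular.

\section{Preliminaries}\label{S1}

We follow the conventions of \cite{SV1}. Inner products are linear on the left
and $\omega_{v,\eta}=\ip{\,\cdot\,v}{\eta}$. An operator $A$ is
\emph{$m$-accretive} if $-A$ generates a $C_0$-semigroup of contractions.

\subsection{Locally compact quantum groups}

Write $H=L^2(\G)$, $M=L^\infty(\G)$ and $\hat M=L^\infty(\hat\G)$. Let $\varphi$
be the left Haar weight, with the usual $\cN_\varphi$ and $\cM_\varphi$, GNS map
$\Lambda$ and modular data $\sigma,\nabla,J$. Put $v^\sharp=J\nabla^{1/2}v$ and
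$\eta^\flat=J\nabla^{-1/2}\eta$, with domains $D^\sharp$ and $D^\flat$. The left
and right regular representations $W\in M\bar\otimes\hat M$ and
$V\in\hat M'\bar\otimes M$ satisfy
$\Delta(x)=W^*(1\otimes x)W=V(x\otimes1)V^*$, and $\Ww$ is the version of $W$
with universal first leg. We write $\Cp=\hat J\mathrm{C}_0(\hat\G)\hat J$, and
$\epsilon$ for the co-unit.

For $\mu\in\Cu^*$ let $R_\mu=(\mu\otimes\id)\Delta$ and
$L_\mu=(\id\otimes\mu)\Delta$ be the convolution operators on $M$, and put
$\hat\mu=(\mu\otimes\id)(\Ww^*)\in\hat M$. The following facts are from
\cite[Section 2]{SV1}. The map $\mu\mapsto\hat\mu$ is an injective contractive
anti-homomorphism, and a bounded net $(\mu_i)$ converges in the $w^*$-topology
exactly when $(\hat\mu_i)$ converges weakly. We have
$\hat\mu\Lambda(a)=\Lambda(R_\mu a)$ for $a\in\cN_\varphi$, and
$\varphi\circ R_\mu=\|\mu\|\varphi$ for $\mu\ge0$. Also
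$J\hat\mu^*J=(\mu\circ\mathtt R)^\wedge$, where $\mathtt R$ is the unitary
antipode of $\Cu$.

The \emph{generator} of a convolution semigroup $(\mu_t)$ is the $m$-accretive
operator $A$ with $\hat\mu_t=e^{-tA}$. Its \emph{generating functional} is
$\gamma(x)=\lim_{t\to0^+}(\mu_t(x)-\epsilon(x))/t$, with maximal domain.

For $v,\eta\in H$ put $z_{v,\eta}=(\id\otimes\omega_{v,\eta})(\Ww^*)\in\Cu$. These
elements span a dense subspace, and we use the same symbol for their images in
$\Cz\subseteq B(H)$. We have
\begin{equation}\label{coef}
\mu(z_{v,\eta})=\ip{\hat\mu v}{\eta},\qquad
R_\mu(z_{v,\eta})=z_{\hat\mu v,\eta},\qquad
z_{v,\eta}^*=z_{v^\sharp,\eta^\flat},
\end{equation}
the last for $v\in D^\sharp$ and $\eta\in D^\flat$. It follows from the first,
because $(\hat\mu v)^\sharp=\hat\mu v^\sharp$ for hermitian $\mu$.

\begin{lem}\label{R}
There are a dense subspace $\cR\subseteq H$ contained in $D^\flat$, and operators
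$b_\eta$ $(\eta\in\cR)$ forming a dense subspace of $\Cp$, such that
$z_{v,\eta}\in\cN_\varphi$ and $\Lambda(z_{v,\eta})=b_\eta v$ for all $v\in H$.
\end{lem}

\begin{proof}
Let $\delta$ be the modular element and $e=\exp(-(\log\delta)^2)$. Since
$\sigma_t$ translates $\log\delta$ by a constant multiple of $t$, the element $e$
is entire for $\sigma$. For $a,a'$ in the Tomita algebra put
$\omega=\omega_{e\Lambda(a),\Lambda(a')}$ and
$\eta=J\sigma_{i/2}(ea)J\Lambda(a')\in D^\flat$. For $x\in\cN_\varphi$ we have
$\omega(x)=\ip{\Lambda(x)}{\eta}$, so $z_{\Lambda(x),\eta}=L_\omega(x)$ by
\eqref{coef}. As $e\Lambda(a)\in D(\delta^{1/2})$,
\cite[Propositions 2.4 and 2.5]{SV1} give
\[
\Lambda(L_\omega x)=b_\eta\Lambda(x),\qquad
b_\eta=(\id\otimes\omega_{\delta^{1/2}e\Lambda(a),\Lambda(a')})(V).
\]
Closedness of $\Lambda$ extends the identity to all $v$. Let $\cR$ be the span of
these vectors $\eta$. The two density claims hold because $\sigma_{i/2}(e)$ and
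$\delta^{1/2}e$ have dense range.
\end{proof}

Let $\Sigma$ be the flip. The norm closure $\mathcal C$ of
$\{(\id\otimes\omega)(\Sigma W):\omega\in B(H)_*\}$ is an irreducible
C$^*$-algebra \cite[Section 2]{BSV}. One calls $\G$ \emph{regular} if
$\mathcal C=\cK(H)$, and \emph{semi-regular} if $\mathcal C\supseteq\cK(H)$.
Regularity will be used only through the next lemma.

\begin{lem}\label{cpt}
Let $c\in\Cz$ and $\eta\in H$. The map $v\mapsto cz_{v,\eta}$ from $H$ to $\Cz$
is compact. If $\G$ is regular, then so is $v\mapsto z_{v,\eta}c$, and
$cb\in\cK(H)$ for every $b\in\Cp$.
\end{lem}

\begin{proof}
For $k\in\cK(H)$ we have $(c\otimes k)W^*\in\Cz\otimes_{\min}\cK(H)$. In the
regular case $(1\otimes k)W^*(c\otimes1)$ belongs to this algebra too
\cite[Proposition 3.6]{BS}. Taking $k$ of rank one gives the first two claims.
For $a\in\Cz$ in the Tomita algebra and $\eta\in\cR$, the operator
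$J\sigma_{i/2}(a)^*Jb_\eta$ sends $v$ to $z_{v,\eta}\Lambda(a)$, so it is compact.
Hence $J\Cz J\cdot\Cp\subseteq\cK(H)$. Now conjugate by $J$, which normalises
$\Cp$.
\end{proof}

\subsection{Bounded generators}

Let $\cP=\Cu^*_+$. For $\nu\in\cP$, the operator $A=A_\nu=\|\nu\|-\hat\nu$ is the
generator of the semigroup of states $\exp_\star(t(\nu-\|\nu\|\epsilon))$. Write
$\nu=\omega_{\xi,\xi}\circ\pi$ for a representation $\pi$ on a Hilbert space
$\mathsf K$. Put $U=(\pi\otimes\id)(\Ww^*)$ and $\iota_\xi w=\xi\otimes w$ for
$w\in H$. For $X\in B(H)$ define
\begin{gather*}
\partial=(U-1)\iota_\xi,\qquad \alpha(X)=U(1\otimes X)U^*,\\
d(X)=\alpha(X)\iota_\xi-\iota_\xi X,\qquad \cL(X)=\iota_\xi^*d(X).
\end{gather*}
The dependence on $\nu$ is usually suppressed. Expanding the definitions gives
\begin{gather}
A=-\iota_\xi^*\partial,\qquad \partial^*\partial=A+A^*,\qquad
d(XY)=\alpha(X)d(Y)+d(X)Y,\label{i1}\\
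\cL(X^*Y)=\cL(X)^*Y+X^*\cL(Y)+d(X)^*d(Y),\label{i2}\\
AX=XA-d(X^*)^*\partial-\cL(X),\label{i3}\\
\cL(X)=\partial^*\alpha(X)\partial-AX-XA^*.\label{i4}
\end{gather}
For $b\in\hat M'$ we have $\alpha(b)=1\otimes b$ and $d(b)=0$. For $x\in M$ we
have $\cL(x)=R_\nu(x)-\|\nu\|x$. Since
$\alpha(z_{v,\eta})=(\id\otimes\id\otimes\omega_{v,\eta})(W_{23}^*U_{13})$,
\begin{equation}\label{i5}
\cL(z_{v,\eta})=-z_{Av,\eta},\qquad \|d(z_{v,\eta})\|\le\|\partial v\|\|\eta\|.
\end{equation}

We shall also vary the vector $\xi$, writing $A[\xi]$ for $A_\nu$. Define
$T_v:\mathsf K\to H$ by $T_v\kappa=\iota_\xi^*(U-1)(\kappa\otimes v)$. Then
\begin{equation}\label{i6}
\begin{gathered}
A[\xi+\kappa]v=A[\xi]v-T_v\kappa-\iota_\kappa^*\partial v+A[\kappa]v,\\
|\ip{T_v\kappa}{w}|\le\|\kappa\|\|v\|\|\partial w\|,
\end{gathered}
\end{equation}
the inequality because $\|(U^*-1)\iota_\xi w\|=\|\partial w\|$.

\begin{lem}\label{fc}
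Let $X=X^*$ and let $f(\lambda)=\int\check f(t)e^{it\lambda}\,dt$ belong to
$C_c^\infty(\R)$. With $c_k=\int|t|^k|\check f(t)|\,dt$,
\[
\|d(f(X))\|\le c_1\|d(X)\|,\qquad
\|\cL(f(X))\|\le c_1\|\cL(X)\|+c_2\|d(X)\|^2.
\]
\end{lem}

\begin{proof}
Duhamel's formula gives $\|d(e^{itX})\|\le|t|\|d(X)\|$. By \eqref{i2}, the
function $F(t)=\cL(e^{itX})$ solves
$F'=iXF+i\cL(X)e^{itX}+id(X)^*d(e^{itX})$ with $F(0)=0$. Hence
$\|F(t)\|\le|t|\|\cL(X)\|+t^2\|d(X)\|^2$. Integrate against $\check f$.
\end{proof}

An \emph{ideal of functions} will mean a non-empty set of functions
$\cP\to[0,\infty)$ closed under sums and under passing to smaller functions.
Given such an ideal, let $\fV$ consist of the $w\in H$ for which
$\nu\mapsto\|Aw\|$ is in it. Let $\fM$ consist of the $X\in B(H)$ for which
$\nu\mapsto\|\cL(X)\|+\|d(X)\|^2+\|d(X^*)\|^2$ is in it.

\begin{lem}\label{calc}
\begin{enumerate}
\item $\fM$ is a $*$-algebra containing $\hat M'$. It contains $f(X)$ for
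$X=X^*\in\fM$ and $f\in C^\infty(\R)$, and $\fM\fV\subseteq\fV$.
\item If $w,w'\in\fV$ and $\eta\in H$, then $z_{w,\eta}^*w'\in\fV$.
\item If $w\in D^\sharp$, $w,w^\sharp\in\fV$ and $\eta\in D^\flat$, then
$z_{w,\eta}\in\fM$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{i1}, $\|\partial w\|^2\le2\|w\|\|Aw\|$. Part (a) now follows from
\eqref{i1}--\eqref{i3} and Lemma \ref{fc}. Part (b) follows from \eqref{i3} with
$X=z_{w,\eta}^*$ and \eqref{i5}, and part (c) from \eqref{coef} and \eqref{i5}.
\end{proof}

\section{Dirichlet operators}\label{S2}

In this section $\G$ is arbitrary, and we work with KMS-implementations. We recall
what is needed from \cite[Section 1 and Lemma A.2]{SV1}. The $*$-algebra
$\cM^{(2)}\supseteq\cM_\varphi$ is embedded in $H$ by a map $\ii$, which equals
$\nabla^{1/4}\Lambda$ on $\cM_\varphi$ and has injective ultraweak--weak closure
$\bar\ii$. The positive contractions of $M_n\otimes\cM^{(2)}$ are mapped onto a
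closed convex set $I_n\subseteq L^2(M_n)\otimes H$, in which the image of the
positive contractions of $M_n\otimes\cM_\varphi$ is dense. Let $\pi_n$ be the
nearest-point projection onto $I_n$.

An operator $S\in B(H)$ is \emph{completely Markov} if $1\otimes S$ preserves
every $I_n$. We call an $m$-accretive operator $B$ \emph{completely Dirichlet} if
\[
\Ree\ip{(1\otimes B)\zeta}{\zeta-\pi_n\zeta}\ge0
\qquad(n\ge1,\ \zeta\in D(1\otimes B)).
\]
For $\mu\in\Cu^*$ there is $\tilde\mu\in\hat M$ with $\|\tilde\mu\|\le\|\mu\|$ and
$\tilde\mu\,\ii(a)=\ii(R_\mu a)$ for $a\in\cM_\varphi$. The map
$\mu\mapsto\tilde\mu$ is an injective anti-homomorphism, and on bounded sets it
matches $w^*$-convergence with weak convergence
\cite[Lemmas 2.14 and 2.17]{SV1}.

In \cite{SV1} symmetry is used to obtain a normal map on $M$ from a Markov
operator on $H$. Translation invariance can be used instead.

\begin{prop}\label{markov}
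An operator $S\in\hat M$ is completely Markov if and only if $S=\tilde\mu$ for a
contractive $\mu\in\cP$.
\end{prop}

\begin{proof}
If $\mu\in\cP$ is contractive, then $\id\otimes R_\mu$ preserves the positive
contractions of $M_n\otimes\cM_\varphi$. So $\tilde\mu$ is completely Markov.

Conversely, define $T$ on $\cM^{(2)}$ by $\ii(Ta)=S\ii(a)$. All its amplifications
preserve positive contractions. Given $a\in\cM^{(2)}$, the proof of
\cite[Proposition A.4]{SV1} provides, using only this property, a net
$(a_\lambda)$ in $\cM^{(2)}$ with $\ii(a_\lambda)\to\ii(a)$ weakly and
$\|Ta_\lambda\|\le\|a\|$. As $S$ is bounded, $\ii(Ta_\lambda)\to\ii(Ta)$ weakly.
By injectivity of $\bar\ii$, every ultraweak cluster point of $(Ta_\lambda)$
equals $Ta$, so $\|Ta\|\le\|a\|$. Hence $T$ extends from the dense $*$-subalgebra
$\cM_\varphi\cap\Cz$ to a completely positive contraction $T:\Cz\to M$.

For $\omega$ in a total subset of $L^1(\G)$, the map $L_\omega$ preserves
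$\cM_\varphi$ and is implemented through $\bar\ii$ by an element of $\hat M'$
\cite[Remark 1.12, Proposition 2.5 and Lemma 2.15]{SV1}. This element commutes
with $S$, so $TL_\omega=L_\omega T$ on $\Cz$. It follows that
\[
(\rho\star\omega)\circ T=(\rho\circ T)\star\omega\qquad(\rho,\omega\in L^1(\G)).
\]
The right side is normal, since $L^1(\G)$ is an ideal in $\Cz^*$. The products
$\rho\star\omega$ are total in $L^1(\G)$, since $\Delta$ is injective. Thus
$\rho\mapsto\rho\circ T$ is a right module map of $L^1(\G)$, whose adjoint is a
normal completely positive contraction extending $T$. By \cite{Daws}, in the form
\cite[Theorem 2.1(e)]{SV1}, such a map is $R_\mu$ for a contractive $\mu\in\cP$.
Finally, $S=\tilde\mu$ on the dense subspace $\ii(\cM_\varphi\cap\Cz)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{markov} and the properties of $\mu\mapsto\tilde\mu$, the
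formula $S_t=\tilde\mu_t$ is a bijection between (a) and (b). In particular the
semigroups in (b) are contractive, say $S_t=e^{-tB}$. They lie in $\hat M$ exactly
when $B$ is affiliated with $\hat M$. By Brezis's criterion
\cite[Proposition 4.5]{Br}, $1\otimes e^{-tB}$ preserves $I_n$ for all $t$ exactly
when the $n$th inequality in the definition of a completely Dirichlet operator
holds.
\end{proof}

Selfadjoint operators $B$ correspond to the symmetric semigroups and the Dirichlet
forms of \cite[Theorem 3.4]{SV1}.

\section{A quantum Gleason lemma}\label{S3}

In this section $\G$ is regular. We show that there are many finite-dimensional
subspaces of $H$ on which the size of \emph{every} bounded generator is controlled
by finitely many of its matrix coefficients. For a finite-dimensional subspace
$H_1\subseteq H$, a finite set $F\subseteq H$ and $B\in B(H)$, put
\[
m_F(B)=\sup\{|\ip{Bw}{\eta}|:w\in H_1,\ \|w\|\le1,\ \eta\in F\}.
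\]

\begin{defn}
A finite-dimensional subspace $H_1\subseteq D^\sharp$ with $H_1^\sharp=H_1$ is a
\emph{Gleason subspace} if every dense subspace of $H$ contains a finite set $F$
such that
\begin{equation}\label{gl}
\|A_\nu|_{H_1}\|\le m_F(A_\nu)\qquad(\nu\in\cP).
\end{equation}
\end{defn}

A sum of two Gleason subspaces is again one, so their union $\cE_0$ is a linear
subspace.

\begin{thm}\label{gleason}
The subspace $\cE_0$ is dense in $H$.
\end{thm}

\begin{proof}
Fix a unit vector $\zeta$ and $\rho>0$. Give the ball
$\mathcal B=\{v:\|v-\zeta\|\le\rho\}$ the weak topology. We shall find a point of
$\cE_0\cap\mathcal B$ as a fixed point of a map that does not involve $\nu$.

\emph{Step 1: a compact family of vectors.} Choose $\eta\in\cR$ with
$z_{\zeta,\eta}\ne0$. Put
\[
z(v)=z_{v,\eta},\qquad y(v)=z(v)^*z(v),\qquad\theta=\|y(\zeta)\|/5.
\]
Decreasing $\rho$, assume that $\|y(v)-y(\zeta)\|\le\theta$ on $\mathcal B$. Take a
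real $g\in C_c^\infty(\R)$ that vanishes on $[-2\theta,2\theta]$ and has no zero in
$[4\theta,6\theta]$, and put
\[
u(v)=\Lambda\bigl(g(y(v))y(v)\bigr)=g(y(v))z(v)^*b_\eta v.
\]
Then $u(v)^\sharp=u(v)$, and $u(v)\ne0$ because $\|y(v)\|\in[4\theta,6\theta]$.

We claim that $u$ is continuous from $\mathcal B$ to the norm topology. Let
$v_j\to v$ in $\mathcal B$. By Lemma \ref{cpt}, $z(v_j)\to z(v)$ strictly in $\Cz$.
So $e_j=y(v_j)-y(v)\to0$ strictly, and $\|e_j\|\le2\theta$. For a polynomial $p$
with $p(0)=0$ this gives $\|p(y(v)+e_j)-p(y(v))-p(e_j)\|\to0$, and by approximation
the same holds for $g$. As $g(e_j)=0$, we get $g(y(v_j))\to g(y(v))$ in norm.
Therefore $g(y(v_j))z(v_j)^*b_\eta$ converges in norm to $g(y(v))z(v)^*b_\eta$. The
latter is compact by Lemma \ref{cpt}, and the claim follows.

Thus $u(\mathcal B)$ is norm compact. Choose $\theta',\theta''>0$ with
$2\theta'\le\|u(v)\|^2\le\theta''$ on $\mathcal B$.

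\emph{Step 2: cut-off functions.} Let $\eta_1,\dots,\eta_n\in\cR$ be orthonormal,
and let $q$ be the projection onto their span. With $u=u(v)$, put
$y'(v)=\sum_jz_{u,\eta_j}^*z_{u,\eta_j}$. Then $0\le y'(v)\le\|u\|^2$ and
\begin{equation}\label{tail}
\ip{(\|u\|^2-y'(v))\zeta}{\zeta}=\|(1\otimes(1-q))W^*(\zeta\otimes u)\|^2.
\end{equation}
Take a real $h\in C_c^\infty(\R)$ with $0\le\lambda h(\lambda)\le1$ for
$\lambda\ge0$ and $\lambda h(\lambda)=1$ on $[\theta',\theta'']$. Put
$x(v)=h(y'(v))y'(v)$. This is a positive contraction in $\Cz\cap\cN_\varphi$, and
\[
0\le1-x(v)\le(\|u\|^2-y'(v))/\theta'.
\]
By compactness of $u(\mathcal B)$, we can choose the $\eta_j$ so that \eqref{tail},
and hence $\|\zeta-x(v)\zeta\|$, is as small as we like uniformly on $\mathcal B$.
By Lemma \ref{R} there is also a contraction $b=b_{\eta_0}$ with $b^*\zeta$ as close
to $\zeta$ as we like. We may therefore arrange that
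\[
Y(v)=x(v)bb^*x(v)\quad\text{satisfies}\quad
\ip{(1-Y(v))\zeta}{\zeta}\le\rho^2/2\qquad(v\in\mathcal B).
\]
Each $Y(v)$ is a positive contraction, compact by Lemma \ref{cpt}, and
$v\mapsto Y(v)$ is continuous from $\mathcal B$ to the norm topology.

\emph{Step 3: the fixed point.} Let $f(\lambda)=\max(2\lambda-1,0)$. On $[0,1]$ we
have $(1-f(\lambda))^2\le2(1-\lambda)$, so $v\mapsto f(Y(v))\zeta$ is a continuous
map of $\mathcal B$ into itself. By the Schauder--Tychonoff theorem it has a fixed
point $v$. From now on $z,y,u,y',x,Y$ are evaluated at this point.

Let $H_0$ be the spectral subspace of $Y$ for $[1/2,1]$. It is finite-dimensional
and contains $v$. Each $w\in H_0$ equals $Yw'$ for some $w'\in H_0$. With
$w''=b^*xw'$ we have $w=\Lambda(xz_{w'',\eta_0})$. Hence $w\in D^\sharp$ and
\begin{equation}\label{sharp}
w^\sharp=z_{w'',\eta_0}^*\Lambda(x).
\end{equation}
We show that $H_1=H_0+H_0^\sharp$ is a Gleason subspace.

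\emph{Step 4: the estimate.} Put $m(\nu)=\|A_\nu|_{H_1}\|$. Call a function
$r:\cP\to[0,\infty)$ \emph{negligible} if for each $\e>0$ there is a finite
$F\subseteq H$ with $r(\nu)\le\e m(\nu)+m_F(A_\nu)$ for all $\nu$. The negligible
functions form an ideal, which defines $\fV$ and $\fM$.

If $k$ is a compact real-linear map from $H$ to a Banach space and $w\in H_1$, then
$\|kAw\|$ is negligible. Indeed, for each $\e>0$ there is a finite $F$ with
$\|kw_0\|\le\e\|w_0\|+\max_{\eta'\in F}|\ip{w_0}{\eta'}|$ for all $w_0\in H$. In
particular, $\|\partial w\|^2=2\Ree\ip{Aw}{w}$ is negligible for $w\in H_1$.

Since $v,v^\sharp\in H_1$, \eqref{coef} and \eqref{i5} show that $\|d(z)\|^2$ and
$\|d(z^*)\|^2$ are negligible, and hence so is $\|d(y)\|^2$. By \eqref{i2},
\eqref{i3} and \eqref{i5},
\begin{align*}
\cL(y)&=-z_{Av,\eta}^*z-z^*z_{Av,\eta}+d(z)^*d(z),\\
Az^*b_\eta v&=z^*b_\eta Av+z_{Av,\eta}^*b_\eta v-d(z)^*(1\otimes b_\eta)\partial v.
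\end{align*}
In each line the first two terms are compact real-linear functions of $Av$, by
Lemma \ref{cpt}, and the third has negligible norm. So $y\in\fM$ and
$z^*b_\eta v\in\fV$.

Lemma \ref{calc} now gives, in turn: $u=u^\sharp\in\fV$; $z_{u,\eta_j}\in\fM$;
$y',x,Y\in\fM$; and
\[
\Lambda(x)=h(y')\sum\nolimits_jz_{u,\eta_j}^*b_{\eta_j}u\in\fV.
\]
For $w=Yw'$ as in Step 3, \eqref{i3} reads
\begin{equation}\label{eig}
Aw=YAw'-d(Y)^*\partial w'-\cL(Y)w'.
\end{equation}
As $Y$ is compact and $w'\in H_1$, all three terms have negligible norm. Thus
$H_0\subseteq\fV$. Then $w''\in\fV$, and \eqref{sharp} with Lemma \ref{calc}(b)
gives $H_0^\sharp\subseteq\fV$.

So $m$ itself is negligible, and $m(\nu)\le m(\nu)/4+m_F(A_\nu)$ for some $F$.
Moving each point of $F$ by at most $1/4$ into a given dense subspace changes
$m_F(A_\nu)$ by at most $m(\nu)/4$. Twice the resulting set satisfies \eqref{gl}.
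\end{proof}

\section{Test functions and generating functionals}\label{S4}

We continue to assume that $\G$ is regular, and prove Theorem \ref{B}.

\subsection{The algebra of test functions}

For an auxiliary Hilbert space $L$, the operators $A$ and $\partial$ act on
$L\otimes H$ through the second factor. The definitions of $T_v$ and $z_{v,\eta}$,
and the formulas \eqref{i6}, extend in the same way to $v,\eta\in L\otimes H$.

\begin{defn}
A function on $\cP$ is \emph{dominated} if it is at most $C\|A_\nu|_{H_1}\|$ for
some constant $C$ and some Gleason subspace $H_1$. A vector $v\in L\otimes H$ is
\emph{smooth} if $\|A_\nu v\|$ is dominated. Let $\cE$ be the space of smooth
vectors in $H$. Let $\cD_1\subseteq\Cu$ be the set of all $z_{v,\eta}$ with $L$
arbitrary, $v,\eta\in L\otimes H$ and $v$ smooth. Put $\cD=\cD_1\cap\cD_1^*$.
\end{defn}

The dominated functions form an ideal, for which $\fV=\cE\supseteq\cE_0$. We call
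the operators in the corresponding algebra $\fM$ \emph{smooth}.

\begin{prop}\label{alg}
The set $\cD$ is a dense $*$-subalgebra of $\Cu$. It contains $z_{w,\eta}$ for all
$w\in\cE_0$ and $\eta\in D^\flat$.
\end{prop}

\begin{proof}
The second claim, and hence density, follows from \eqref{coef}. Direct sums show
that $\cD_1$ is a linear space, so it remains to show that $\cD_1$ is closed under
products.

We first prove that $\|T_v\|^2$ is dominated if $v$ is smooth. Let $H_1$ dominate
$\|Av\|$, and choose $F\subseteq\cE_0$ as in \eqref{gl}. Let $H_2$ be a Gleason
subspace containing $H_1$ and $F$, and put $\beta=\|A[\xi]|_{H_2}\|$. For unit
vectors $w,w'\in H_2$ and $\kappa\in\mathsf K$, \eqref{i6} gives
\[
|\ip{A[\xi+\kappa]w}{w'}|\le\beta+2\|\kappa\|\sqrt{2\beta}+2\|\kappa\|^2.
\]
By \eqref{gl}, $\|A[\xi+\kappa]v\|\le C(\beta+\|\kappa\|^2)$. Using \eqref{i6}
again, $\|T_v\kappa\|\le C'(\beta+\|\kappa\|^2)$. The constants do not depend on
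$\pi$, $\xi$ or $\kappa$. Optimising over $\|\kappa\|$ gives
$\|T_v\|^2\le4C'^2\beta$.

Now let $v,v'$ be smooth; we suppress the auxiliary spaces. We have
\[
\Ww_{12}^*\Ww_{13}^*=(\id\otimes\hat\Delta)(\Ww^*)=\hat W_{23}^*\Ww_{13}^*\hat W_{23}.
\]
Hence $z_{v,\eta}z_{v',\eta'}=z_{\hat W(v\otimes v'),\hat W(\eta\otimes\eta')}$,
where the first copy of $H$ is added to the auxiliary space. Moreover,
\begin{align*}
\hat W^*(1\otimes A)\hat W(v\otimes v')
&=-\iota_\xi^*(U_{12}U_{13}-1)(\xi\otimes v\otimes v')\\
&=Av\otimes v'+v\otimes Av'-(T_v\otimes1)\partial v'.
\end{align*}
The norm of this vector is dominated, so $\hat W(v\otimes v')$ is smooth.
\end{proof}

\subsection{Limits of bounded generators}

The next result yields both the existence and the uniqueness part of Theorem
\ref{B}.

\begin{prop}\label{key}
Let $(\nu_i)$ be a net in $\cP$ and $A_i=A_{\nu_i}$. Suppose that
$A_0v=\lim_iA_iv$ exists in norm for every $v\in\cE$. Then the closure of $A_0$ is
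the generator of a convolution semigroup.
\end{prop}

\begin{proof}
It suffices to show that $N=((1+A_0)\cE)^\perp$ is zero. Then the Trotter--Kato
theorem \cite[Section III.4]{EN}, which holds for nets, shows that $\bar A_0$ is
$m$-accretive and that $e^{-tA_i}\to e^{-t\bar A_0}$ strongly. The states
$\exp_\star(t(\nu_i-\|\nu_i\|\epsilon))$ then converge in the $w^*$-topology to
functionals $\mu_t$ with $\hat\mu_t=e^{-t\bar A_0}$, and these form a convolution
semigroup.

The space $N$ is invariant under $\hat M'$, and every dominated function is
eventually bounded along $(\nu_i)$. Call $X=X^*\in B(H)$ \emph{good} if
\[
\liminf_i\ip{\cL_i(X)u}{u}\ge2\ip{Xu}{u}\qquad(u\in N).
\]

\emph{Step 1: a positive operator $X$ with range in $\cE$ is good.} By \eqref{i4},
$\ip{\cL_i(X)u}{u}\ge-2\Ree\ip{A_iXu}{u}$. The right side tends to
$-2\Ree\ip{A_0Xu}{u}=2\ip{Xu}{u}$.

\emph{Step 2: if $Z$ is compact, selfadjoint and smooth, then $Z^2$ is good.} Take a
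smooth function $\chi$ with $0\le\chi\le1$, supported in $[-1,1]$ and equal to $1$
near $0$. For $0<\e\le1$ put $X_\e=Z^2\chi(Z/\e)$. The operator $Z^2-X_\e$ is
positive, smooth and of finite rank. It preserves the dense subspace $\cE$, so its
range lies in $\cE$, and it is good by Step 1.

We have $\|X_\e\|\le\e^2$. For $\lambda^2\chi(\lambda/\e)$ the constants of Lemma
\ref{fc} are $c_1=O(\e)$ and $c_2=O(1)$. So $\limsup_i\|\cL_i(X_\e)\|\le C$, with
$C$ independent of $\e$.

Let $u\in N$ be a unit vector. For $s>0$ put $G_i=(1+sA_i)^{-1}$ and $u_i=G_i^*u$,
so that $\|u_i\|\le1$ and $\|A_i^*u_i\|\le2/s$. For every $v\in\cE$,
\[
\|u-u_i\|^2\le2\|u-G_iu\|\le4\|u-v\|+2s\|A_iv\|.
\]
Hence $r(s)=\limsup_i\|u-u_i\|$ tends to $0$ as $s\to0$. By \eqref{i1} and
\eqref{i4}, $|\ip{\cL(X)w}{w}|\le4\|X\|\|A^*w\|\|w\|$ for all $X$ and $w$.
Therefore
\[
\limsup_i|\ip{\cL_i(X_\e)u}{u}|\le2Cr(s)+8\e^2/s.
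\]
Letting $\e\to0$ and then $s\to0$ shows that $Z^2$ is good.

\emph{Step 3: a good element of $M$.} Choose $w\in\cE_0$ and $\eta\in\cR$ with
$y=z_{w,\eta}^*z_{w,\eta}\ne0$. By Lemma \ref{calc}, $y$ is smooth and
$\Lambda(y)\in\cE$. For $b\in\Cp$ with $0\le b\le1$, Step 2 applies to $Z=byb$. We
have $\cL(Z^2)=b\cL(yb^2y)b$, and \eqref{i2} gives
\[
\cL(yb^2y)\le\cL(y^2)-2\Ree\bigl(\cL(y)(1-b^2)y\bigr).
\]
Consequently,
\[
\ip{\cL_i(Z^2)u}{u}\le\ip{\cL_i(y^2)bu}{bu}+2\|\cL_i(y)\|\|u\|\|(1-b^2)ybu\|.
\]
The norms $\|\cL_i(y)\|$ and $\|\cL_i(y^2)\|$ are eventually bounded. Letting
$b\to1$ strongly shows that $y^2$ is good.

\emph{Step 4: averaging against the Haar weight.} Suppose that $u\in N$ is a unit
vector. By \cite{Ha}, $\varphi$ is a sum of normal positive functionals, say
$\varphi=\sum_l\omega_{\xi_l,\xi_l}$. Let $(e_k)$ be an orthonormal basis of $H$.
List the vectors $(\id\otimes\omega_{\xi_l,e_k})(V^*)u$, which lie in $N$, as a
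family $(u_j)$. Left invariance gives, for $a\in\cM_\varphi^+$,
\[
\sum\nolimits_j\ip{au_j}{u_j}
=\varphi\bigl((\omega_{u,u}\otimes\id)\Delta(a)\bigr)=\varphi(a).
\]
Now $\cL_i(y^2)\in\cM_\varphi$ and $\varphi(\cL_i(y^2))=0$. Also
$\cL_i(y^2)\ge2\Ree(y\cL_i(y))$ by \eqref{i2}, and
$\Lambda(\cL_i(y))=-A_i\Lambda(y)$. So for any finite set $Q$ of indices,
\[
\sum_{j\in Q}\ip{\cL_i(y^2)u_j}{u_j}=-\sum_{j\notin Q}\ip{\cL_i(y^2)u_j}{u_j}
\le2\|A_i\Lambda(y)\|\Bigl(\sum_{j\notin Q}\|yu_j\|^2\Bigr)^{1/2}.
\]
As $y^2$ is good, this yields
\[
\sum_{j\in Q}\|yu_j\|^2
\le\|A_0\Lambda(y)\|\Bigl(\sum_{j\notin Q}\|yu_j\|^2\Bigr)^{1/2}.
\]
Letting $Q$ increase we get $\varphi(y^2)=0$, a contradiction.
\end{proof}

\subsection{The correspondence}

\begin{proof}[Proof of Theorem \ref{B}]
(a) We may assume that the $\mu_t$ are states. Let $A$ be the generator and
$\nu_t=\mu_t/t$, so that $A_{\nu_t}=(1-e^{-tA})/t$. Apply \eqref{gl} with
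$F\subseteq D(A^*)$. Since $\|A_{\nu_t}^*\eta\|\le\|A^*\eta\|$ for $\eta\in F$, every
dominated function is bounded on $\{\nu_t:t>0\}$. So every smooth $v\in L\otimes H$
lies in $D(1\otimes A)$. Hence $\cD$ lies in the domain of the generating functional
$\gamma$, and
\begin{equation}\label{gam}
\gamma(z_{v,\eta})=-\ip{(1\otimes A)v}{\eta}.
\end{equation}
By Proposition \ref{key} the closure of $A|_\cE$ is $m$-accretive, so it equals $A$.

(b) Generating functionals are hermitian. They satisfy the maximum principle because
$\mu_t(x)\le\|\mu_t\|\epsilon(x)\le\epsilon(x)$ for $x$ as in the statement.

\emph{Injectivity.} Suppose that two generating functionals agree on $\cD$, and let
$A,A'$ be the generators. By \eqref{gam} and Proposition \ref{alg}, $A=A'$ on $\cE_0$.
The operator $JA^*J$ is the generator of $(\mu_t\circ\mathtt R)$, so
$J\cE\subseteq D(A^*)$ by (a), and likewise $J\cE\subseteq D(A'^*)$. Pairing with the
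dense subspace $\cE_0$ shows that $A^*=A'^*$ on $J\cE$. Pairing with $J\cE$ then shows
that $A=A'$ on the core $\cE$.

\emph{Surjectivity.} Let $\gamma$ be hermitian and satisfy the maximum principle.
Consider the convex cone of functionals $\nu-(\|\nu\|+c)\epsilon$ with $\nu\in\cP$
and $c\ge0$. They are all non-positive at a selfadjoint $x\in\cD$ exactly when
$\epsilon(x)\ge0$ and $x\le\epsilon(x)1$. By the bipolar theorem, $\gamma$ is the
pointwise limit on $\cD$ of a net $\nu_i-(\|\nu_i\|+c_i)\epsilon$. Put
$A_i=A_{\nu_i}$ and $B_i=A_i+c_i$. Then $\ip{B_iw}{\eta}$ converges for $w\in\cE_0$
and $\eta\in D^\flat$.

Let $H_1\ne0$ be a Gleason subspace. Choose $F\subseteq D^\flat$ as in \eqref{gl}, and
let $C=\max_{\eta\in F}\|\eta\|$. Then $m_F(B_i)$ is eventually bounded and
\[
\|A_i|_{H_1}\|\le m_F(B_i)+Cc_i.
\]
Take a unit vector $w\in H_1$, and $w'\in D^\flat$ with $(1+C)\|w-w'\|\le1/2$. Then
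\[
c_i\le\Ree\ip{B_iw}{w}\le|\ip{B_iw}{w'}|+\tfrac12m_F(B_i)+\tfrac12c_i.
\]
So $c_i$ and $\|A_i|_{H_1}\|$ are eventually bounded.

Passing to a subnet, we may assume that $c_i\to c$ and that $A_iv$ converges weakly
for each $v\in\cE$. Since $\nu\mapsto A_\nu$ and $\nu\mapsto\nu-\|\nu\|\epsilon$ are
affine on $\cP$, Mazur's theorem lets us replace the net by one of convex
combinations. We may thus assume that $A_iv$ converges in norm for each $v\in\cE$,
while $\nu_i-\|\nu_i\|\epsilon\to\gamma+c\epsilon$ pointwise on $\cD$.

Let $(\mu_t)$, with generator $A$, be the semigroup given by Proposition \ref{key}.
If $v\in L\otimes H$ is smooth, then its slices lie in $\cE$ and $\|A_iv\|$ is
eventually bounded. So $A_iv\to(1\otimes A)v$ weakly. By \eqref{gam}, the generating
functional of $(\mu_t)$ equals $\gamma+c\epsilon$ on $\cD$. That of $(e^{-ct}\mu_t)$
therefore equals $\gamma$.
\end{proof}

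It follows that $\gamma$ corresponds to a semigroup of states exactly when
$\gamma+c\epsilon$ violates the maximum principle for every $c>0$. Another
consequence is that quantum L\'evy processes can be superposed.

\begin{cor}\label{sum}
Let $(\mu_t^1)$ and $(\mu_t^2)$ be convolution semigroups on a regular quantum group,
with generating functionals $\gamma_1$ and $\gamma_2$. Then the $w^*$-limits
\[
\mu_t=\lim_n(\mu^1_{t/n}\star\mu^2_{t/n})^{\star n}
\]
exist and form a convolution semigroup, whose generating functional equals
$\gamma_1+\gamma_2$ on $\cD$.
\end{cor}

\begin{proof}
We may assume that both semigroups consist of states. Let $A^1,A^2$ be their
generators. Proposition \ref{key}, applied to $\nu_t=(\mu_t^1+\mu_t^2)/t$, shows that
the closure of $(A^1+A^2)|_\cE$ is the generator of a convolution semigroup. Now use
Trotter's product formula \cite[Corollary III.5.8]{EN} and \eqref{gam}.
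\end{proof}

\section{Quantum groups that are not regular}\label{S5}

In this section we drop regularity. We begin with a positive result. It covers in
particular the GNS-symmetric semigroups, which are invariant under the scaling group
by \cite[Remark 2.11]{SV1}.

\begin{prop}\label{tau}
For every $\G$, the convolution semigroups invariant under the scaling group have a
common dense domain for their generators. Their generating functionals are all defined
on one dense selfadjoint subspace of $\Cu$.
\end{prop}

\begin{proof}
Restrict $\cP$ to its invariant elements, and let $E=1_{[1/n,n]}(\nabla)$. Then $E$
commutes with $J$, with $\sharp$, and with each $A_\nu$ \cite[Lemma 2.6]{SV1}. For
$\eta\in D^\flat$ we have $z_{Ev,\eta}c=(c^*z_{(Ev)^\sharp,\eta^\flat})^*$, which is a
compact function of $v$. By density this holds for all $\eta$. The proof of Lemma
\ref{cpt} now shows that $cbE$ is compact for $c\in\Cz$ and $b\in\Cp$. So is $bcE$,
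because the closed span of $\Cz\Cp$ is selfadjoint (it is a crossed product).

Repeat the proof of Theorem \ref{gleason} with $\zeta\in EH$, with $\mathcal B$ the
ball in $EH$, and with $EYE$ in place of $Y$ in Step 3. Every use of regularity there
involves only vectors of $EH$, since $Av\in EH$. The right sides of \eqref{sharp} and
\eqref{eig} acquire a factor $E$, and $E\fV\subseteq\fV$. Letting $n$ vary, we find
that $\cE_0$ is dense.

As in the proof of Theorem \ref{B}(a), $\cE_0$ lies in the domain of every invariant
generator. The span of the elements $z_{w,\eta}$, with $w\in\cE_0$ and
$\eta\in D^\flat$, is the required subspace.
\end{proof}

For Theorem \ref{C} we need a uniform boundedness principle.

\begin{lem}\label{ubp}
Let $H$ be separable, and let $v$ lie in the domain of the generator of every
convolution semigroup. If $B_n=A_{\nu_n}$, $\nu_n\in\cP$, satisfy $(1+B_n)^{-1}\to1$
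strongly, then $\sup_n\|B_nv\|<\infty$.
\end{lem}

\begin{proof}
Suppose instead that $\|B_nv\|\to\infty$ along a subsequence. For any bounded generator
$A'$, the Trotter--Kato theorem gives $e^{-t(A'+B_n)}\to e^{-tA'}$ strongly, uniformly
for $t\le1$. Let $(w_j)$ be dense in $H$ and $A^{(0)}=0$. We can choose inductively
$A^{(k)}=A^{(k-1)}+B_{n_k}$ and $t_k\in(0,1]$ such that, for all $j\le k$,
\[
\sup_{t\le1}\|(e^{-tA^{(k)}}-e^{-tA^{(k-1)}})w_j\|\le2^{-k},\qquad
\|v-e^{-t_jA^{(k)}}v\|>jt_j.
\]
The semigroups $e^{-tA^{(k)}}$ converge strongly to a $C_0$-semigroup. The limit has the
form $(\hat\mu_t)$ for a convolution semigroup $(\mu_t)$. Since
$\|v-\hat\mu_{t_j}v\|\ge jt_j$ for all $j$, the vector $v$ is not in the domain of its
generator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $v\ne0$ lie in all the domains. By co-amenability \cite{BT} and second countability,
there are unit vectors $\xi_n\in H$ with $\omega_{\xi_n,\xi_n}\to\epsilon$. We use the
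representation of $\Cu$ on $H$, for which $U=W^*$. Then $A[\xi_n]\to0$ strongly. Choose
$r_n\to\infty$ so slowly that $r_nA[\xi_n]w\to0$ for all $w$ in a countable dense set.

Let $\kappa_n\in H$ be arbitrary unit vectors, and put $s_n=r_n^{-1/4}$ and
\[
B_n^\pm=A[r_n^{1/2}\xi_n\pm s_n\kappa_n].
\]
We claim that $(1+B_n^\pm)^{-1}\to1$ strongly. Write $\partial_n$ for the operator
$\partial$ belonging to $r_n^{1/2}\xi_n$. Let $w$ be in our dense set, so that
$\partial_nw\to0$. Let $w'$ be a unit vector and $e=(1+B_n^{\pm*})^{-1}w'$. Then
$\|e\|\le1$ and $\Ree\ip{B_n^{\pm*}e}{e}\le1$, so $\|\partial_ne\|\le\sqrt2+2s_n$. By
\eqref{i6},
\begin{align*}
|\ip{w-(1+B_n^\pm)^{-1}w}{w'}|&=|\ip{B_n^\pm w}{e}|\\
&\le r_n\|A[\xi_n]w\|+s_n\|w\|\|\partial_ne\|+s_n\|\partial_nw\|+2s_n^2\|w\|.
\end{align*}
This tends to $0$ uniformly in $w'$, which proves the claim.

By Lemma \ref{ubp}, $\|(B_n^+-B_n^-)v\|$ is bounded. Let $T_n$ be the operator $T_v$
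belonging to $\xi_n$. By \eqref{i6},
\[
(B_n^+-B_n^-)v=-2r_n^{1/4}\bigl(T_n\kappa_n+\iota_{\kappa_n}^*(W^*-1)(\xi_n\otimes v)\bigr),
\]
and $(W^*-1)(\xi_n\otimes v)\to0$. As the $\kappa_n$ were arbitrary, $\|T_n\|\to0$.

Now $T_n\kappa=C_n\kappa-\ip{\kappa}{\xi_n}v$, where
$C_n\kappa=\iota_{\xi_n}^*W^*(\kappa\otimes v)$. The identity
$W^*=(\hat J\otimes J)W(\hat J\otimes J)$ gives
\[
JC_n\hat J=(\id\otimes\omega_{Jv,\hat J\xi_n})(\Sigma W)\in\mathcal C.
\]
The norms of these operators tend to $\|v\|>0$, while their distances to $\cK(H)$ tend
to $0$. So the quotient map to the Calkin algebra is not injective on the C$^*$-algebra
$\mathcal C$. Being irreducible, $\mathcal C$ contains $\cK(H)$.

Finally, the adelic $ax+b$ example of \cite{BSV} is second countable and not
semi-regular. It is a bicrossed product of two abelian groups, and is therefore
co-amenable \cite{BSV,DQV}.
\end{proof}

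\begin{thebibliography}{99}
\bibitem{BS} S. Baaj and G. Skandalis, \emph{Unitaires multiplicatifs et dualit\'e pour
les produits crois\'es de C$^*$-alg\`ebres}, Ann. Sci. \'Ecole Norm. Sup. 26 (1993),
425--488.
\bibitem{BSV} S. Baaj, G. Skandalis and S. Vaes, \emph{Non-semi-regular quantum groups
coming from number theory}, Comm. Math. Phys. 235 (2003), 139--167.
\bibitem{BT} E. B\'edos and L. Tuset, \emph{Amenability and co-amenability for locally
compact quantum groups}, Internat. J. Math. 14 (2003).
\bibitem{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de
contractions dans les espaces de Hilbert}, North-Holland, 1973.
\bibitem{CF} A. M. Chebotarev and F. Fagnola, \emph{Sufficient conditions for
conservativity of minimal quantum dynamical semigroups}, J. Funct. Anal. 153 (1998).
\bibitem{CFK} F. Cipriani, U. Franz and A. Kula, \emph{Symmetries of L\'evy processes on
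compact quantum groups, their Markov semigroups and potential theory}, J. Funct. Anal.
266 (2014).
\bibitem{Daws} M. Daws, \emph{Completely positive multipliers of quantum groups},
Internat. J. Math. 23 (2012).
\bibitem{DQV} P. Desmedt, J. Quaegebeur and S. Vaes, \emph{Amenability and the bicrossed
product construction}, Illinois J. Math. 46 (2002).
\bibitem{EN} K.-J. Engel and R. Nagel, \emph{One-parameter semigroups for linear
evolution equations}, Springer, 2000.
\bibitem{Gl} A. M. Gleason, \emph{Groups without small subgroups}, Ann. of Math. 56
(1952).
\bibitem{Ha} U. Haagerup, \emph{Normal weights on W$^*$-algebras}, J. Funct. Anal. 19
(1975).
\bibitem{Heyer} H. Heyer, \emph{Probability measures on locally compact groups},
Springer, 1977.
\bibitem{Hunt} G. A. Hunt, \emph{Semi-groups of measures on Lie groups}, Trans. Amer.
Math. Soc. 81 (1956).
\bibitem{KV} J. Kustermans and S. Vaes, \emph{Locally compact quantum groups in the von
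Neumann algebraic setting}, Math. Scand. 92 (2003), 68--92.
\bibitem{Li} G. Lindblad, \emph{On the generators of quantum dynamical semigroups},
Comm. Math. Phys. 48 (1976).
\bibitem{LS} J. M. Lindsay and A. Skalski, \emph{Convolution semigroups of states},
Math. Z. 267 (2011).
\bibitem{Sch} M. Sch\"urmann, \emph{White noise on bialgebras}, Lecture Notes in Math.
1544, Springer, 1993.
\bibitem{SV1} A. Skalski and A. Viselter, \emph{Convolution semigroups on locally compact
quantum groups and noncommutative Dirichlet forms}, J. Math. Pures Appl. 124 (2019),
59--105; arXiv:1709.04873.
\bibitem{SV2} A. Skalski and A. Viselter, \emph{Generating functionals for locally compact
quantum groups}, Int. Math. Res. Not. (2021); arXiv:1901.07477.
\bibitem{Tao} T. Tao, \emph{Hilbert's fifth problem and related topics}, Amer. Math. Soc.,
2014.
\bibitem{Vi} A. Viselter, \emph{Amenability of locally compact quantum groups via the
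long-time behavior of convolution semigroups}, arXiv:2608.03396.
\end{thebibliography}

\end{document}
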